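# A counting proof of the Friedland–Guédon embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Friedland and Guédon proved a deterministic Kashin-type theorem and used it to show that an explicit random matrix embeds $\ell_p^n$ into $\ell_r^{(1+\eta)n}$ with distortion $O_{p,r}\big((\eta^{-1}\log(1+1/\eta))^{1/r-1/p}\big)$, for $0<r<p<2$ and $r\le1$. We give short, self-contained proofs of both results. The first reduces to one chain of triangle inequalities. In the second, a counting identity replaces the theory of stable laws, and the only probabilistic estimate quoted is Hoeffding's inequality for random signs.

## 1. Statements, previous work, and what is new

Throughout, $0<r\le\min(1,p)$, $p<\infty$, and
$$\frac1q=\frac1r-\frac1p,\qquad \theta=\frac rq=1-\frac rp .$$
We write $|x|_p=(\sum_i|x_i|^p)^{1/p}$. A quasi-norm is an *$r$-norm* if its $r$-th power is subadditive. Both $|\cdot|_p$ and $|\cdot|_r$ are $r$-norms. A vector is *$m$-sparse* if it has at most $m$ nonzero coordinates.

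Given $1\le m\le n$ and $x\in\mathbb R^n$, order the coordinates by decreasing absolute value. Cut them into consecutive blocks $I_1,I_2,\dots$ of size $m$, the last possibly shorter. Let $x_I$ be the restriction of $x$ to $I$, and put
$$\tau(x)=\sum_{k\ge2}|x_{I_k}|_p^r .$$

The following are Theorems 1 and 2 of [FG2].

**Theorem 1.** *Let $A,B$ be linear maps from $\mathbb R^n$ into $r$-normed spaces, and let $\alpha,\beta,\kappa>0$. Suppose that*
$$\alpha|x|_p\le\|Ax\|\le\beta|x|_p\quad\text{for all $m$-sparse }x,\tag{$\mathcal P_1$}$$
$$\tau(x)^{1/r}\le\|Bx\|\le(\kappa n)^{1/q}|x|_p\quad\text{for all }x.\tag{$\mathcal P_2$}$$
*Put $U=\beta^{-1}(m/n)^{1/q}A$ and $V=(\kappa n)^{-1/q}B$. Then, for all $x$,*
$$3^{-1/r}\,\frac\alpha\beta\Big(\frac{\min(m,1/\kappa)}n\Big)^{1/q}|x|_p\le\|Ux\|+\|Vx\|\le\Big[1+\Big(\frac mn\Big\lceil\frac nm\Big\rceil\Big)^{1/q}\Big]|x|_p .$$

The arXiv version of [FG2] has the weaker constant $4^{-1/r}$ on the left and the constant $3$ on the right. Our bracket is at most $3$ if $q\ge1$ or if $m$ divides $n$, and it is always at most $1+2^{1/q}$. It is the bound that the argument in [FG2] actually gives. The constant $3$ is false in general, as Section 6 shows.

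For the second theorem, let $\eta\in(0,1]$ and, as in [FG2], take $d=\eta n$ to be an integer. Put
$$L=\log(1+1/\eta)>1/2.$$
Let $Y_{ij}$ be independent and uniformly distributed on $\{\pm e_1,\dots,\pm e_d\}\subset\mathbb R^d$. For $p<2$, define
$$Sx=\sum_{i=1}^n x_i\sum_{j\ge1}j^{-1/p}\,Y_{ij}.$$
The series converge almost surely and in $L_2$, because $\sum_j j^{-2/p}<\infty$.

**Theorem 2.** *Let $0<r<p<2$ and $r\le1$. There are $c,c'>0$, depending only on $p$ and $r$, such that with probability greater than $1-2e^{-\eta n/128}$ the map*
$$Wx=n^{-1/q}\big(x,\ c'L^{-1/q}Sx\big)\in\mathbb R^{(1+\eta)n}$$
*satisfies*
$$c\,\Big(\frac{\eta}{\log(1+1/\eta)}\Big)^{1/q}|x|_p\le|Wx|_r\le2^{1/r}|x|_p\qquad\text{for all }x\in\mathbb R^n.$$

This is the same operator, for the same range of parameters, as in [FG2]. There the upper constant is $3\cdot2^{1/r}$, and an unspecified $b_{p,r}>0$ stands in place of $1/128$.

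### Previous work

Johnson and Schechtman [JS1] embedded $\ell_p^n$ almost isometrically into $\ell_r^{Cn}$. The operator $S$ comes from Pisier's extension of their result [P]. For the target $\ell_1^{(1+\eta)n}$ with $\eta$ fixed, Naor and Zvavitch [NZ] obtained distortion polylogarithmic in $n$, and Johnson and Schechtman [JS2] obtained distortion independent of $n$. Friedland and Guédon gave explicit random operators, first with distortion $C_{p,r}^{1/\eta}$ [FG1] and then with the bound of Theorem 2 [FG2].

The proof in [FG2] is the only previous proof of Theorem 2 that I know. Its main work is to estimate $|Sx|_r$ for sparse $x$. Following Pisier's method, it uses:

1. $p$-stable random vectors and the stable type constant of $\ell_r^d$;
2. the LePage–Woodroofe–Zinn representation [LWZ] of such vectors as series $\sum_j\Gamma_j^{-1/p}Y_j$, where the $\Gamma_j$ are Poisson arrival times;
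3. a comparison of $S$ with an auxiliary stable operator, based on $\sum_j\mathbb E|j^{-1/p}-\Gamma_j^{-1/p}|^r<\infty$;
4. a deviation inequality for martingales whose increments satisfy a weak-$\ell_{p/r}$ bound;
5. a separate extrapolation argument for $r\le 2p/(p+2)$, where the comparison is unavailable.

### What is new

The proof below uses none of these five ingredients. We sort the coefficients $|x_i|j^{-1/p}$ and count how many exceed a given level. The count bounds the sorted coefficients from above and, for sparse $x$, also from below. The lower estimate for $|Sx|_r$ then comes from the fact that $d$ balls thrown into $d$ bins occupy many bins. The upper estimate is a union bound over sign vectors. This is Lemma 3, and it treats all $p$ and $r$ at once. In Theorem 1, a single inequality replaces the partition of the sphere and the choice of a threshold.

The remaining ingredients are known, and we prove what we need of them. The upper bound on the sorted coefficients is used in [P, FG2]. Rearrangements of such arrays also underlie the work of Kwapień and Schütt [KS]. Splitting a random sum into its largest terms and a subgaussian remainder is classical; see [MS]. The net argument is standard [JS1, BDDW]. The block decomposition comes from compressed sensing [CRT, D] and is used as in [FG2].

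We quote only Hoeffding's inequality [H]: if the $\varepsilon_k$ are independent uniform signs and $\sum_k b_k^2\le\sigma^2$, then
$$\mathbb P\Big(\sum_k b_k\varepsilon_k\ge t\Big)\le e^{-t^2/(2\sigma^2)}\qquad(t>0).\tag{H}$$
In particular, among $h$ independent events of probability at least $1/2$, fewer than $h/4$ occur with probability at most $e^{-h/8}$. To see this, compare with fair coins and take $t=h/2$.

## 2. Proof of Theorem 1

By $(\mathcal P_1)$ and two uses of the $r$-triangle inequality,
$$\alpha^r|x|_p^r\le\|Ax_{I_1}\|^r+\alpha^r\tau(x)\le\|Ax\|^r+2\beta^r\tau(x).\tag{1}$$
By $(\mathcal P_2)$, the right side is at most
$$\beta^r\Big(\frac nm\Big)^\theta\|Ux\|^r+2\beta^r(\kappa n)^\theta\|Vx\|^r\le3\beta^r\Big(\frac n{\min(m,1/\kappa)}\Big)^\theta\big(\|Ux\|+\|Vx\|\big)^r .$$
This is the lower bound. For the upper bound, $\|Vx\|\le|x|_p$, and Hölder's inequality gives
$$\|Ax\|^r\le\beta^r\sum_k|x_{I_k}|_p^r\le\beta^r\lceil n/m\rceil^\theta|x|_p^r.\qquad\blacksquare$$

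## 3. One vector

From now on $r<p<2$, so $0<\theta<1$. All constants depend only on $p$ and $r$. Put
$$\gamma=\sqrt{p/(2-p)},\qquad C_0=1/\theta+(2\gamma)^r.$$

**Lemma 3.** *Let $|x|_p=1$.*

*(a) For every integer $D\ge d$, we have $\mathbb P\big(|Sx|_r^r>C_0D^\theta\big)\le e^{-D}$.*

*(b) If $x$ is $d$-sparse, then $\mathbb P\big(|Sx|_r^r<d^\theta/32\big)\le2e^{-d/32}$.*

**Proof.** List the nonzero numbers $|x_i|j^{-1/p}$, with multiplicity, as $a_1\ge a_2\ge\cdots$. The series defining $Sx$ is orthogonal in $L_2$, so it may be reordered. Absorbing the signs of the $x_i$, we get almost surely
$$Sx=\sum_{k\ge1}a_k\varepsilon_ke_{\pi_k},$$
where the signs $\varepsilon_k$ and the positions $\pi_k\in\{1,\dots,d\}$ are all independent and uniform.

The inequality $|x_i|j^{-1/p}\ge t^{-1/p}$ says that $j\le t|x_i|^p$. Hence, for every $t>0$,
$$\#\{k:a_k\ge t^{-1/p}\}=\sum_i\big\lfloor t|x_i|^p\big\rfloor\in\big[\,t-|\operatorname{supp}x|,\ t\,\big].\tag{2}$$
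Taking $t=a_k^{-p}$ and then $t=2d$ gives
$$a_k\le k^{-1/p}\ \text{ for all }k,\qquad a_d\ge(2d)^{-1/p}\ \text{ if $x$ is $d$-sparse}.\tag{3}$$

(a) Let $R=\sum_{k>D}a_k\varepsilon_ke_{\pi_k}$. By (3),
$$|Sx-R|_r^r\le\sum_{k\le D}k^{-r/p}\le \frac{D^\theta}{\theta},\qquad\sum_{k>D}a_k^2\le\gamma^2D^{1-2/p}.$$
We have $|R|_1=\max_{w\in\{\pm1\}^d}\langle w,R\rangle$. For fixed $w$, the variables $\varepsilon_kw_{\pi_k}$ are independent uniform signs. So (H) and a union bound give
$$\mathbb P\big(|R|_1>2\gamma D^{1-1/p}\big)\le2^de^{-2D}\le e^{-D}.$$
Outside this event, Hölder's inequality gives $|R|_r^r\le d^{1-r}|R|_1^r\le(2\gamma)^rD^\theta$. Adding the bound for $|Sx-R|_r^r$ proves (a).

(b) Let $J=\{\pi_1,\dots,\pi_d\}$. A fixed set of size at most $d/4$ contains $J$ with probability at most $4^{-d}$. Therefore
$$\mathbb P(|J|\le d/4)\le2^d4^{-d}=2^{-d}.$$

Condition on all the positions $\pi_k$, $k\ge 1$, and suppose that $|J|>d/4$. The coordinates of $Sx$ now depend on disjoint sets of signs, so they are independent. A coordinate in $J$ has the form $u+\varepsilon_ka_k$, where $k\le d$ and $u$ is independent of $\varepsilon_k$. Since $\max(|u+a_k|,|u-a_k|)\ge a_k$, this coordinate has modulus at least $a_d$ with probability at least $1/2$.

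Thus, except with conditional probability at most $e^{-|J|/8}\le e^{-d/32}$, at least $d/16$ coordinates have modulus at least $a_d$. In that case (3) gives
$$|Sx|_r^r\ge\frac d{16}(2d)^{-r/p}\ge\frac{d^\theta}{32}.$$
The total failure probability is at most $2^{-d}+e^{-d/32}\le2e^{-d/32}$. $\blacksquare$

## 4. All vectors

**Lemma 4.** *There are $\delta\in(0,1/2]$ and $C_1\ge1$ such that, for $m=\lfloor\delta d/L\rfloor$, the following hold together with probability greater than $1-2e^{-d/128}$:*
$$|Sx|_r^r\le C_1n^\theta|x|_p^r\quad\text{for all }x,\tag{4}$$
$$\tfrac1{64}d^\theta|x|_p^r\le|Sx|_r^r\le2C_0d^\theta|x|_p^r\quad\text{for all $m$-sparse }x.\tag{5}$$

**Proof.** Put $\rho=1/(128C_0)$ and $K=e(1+2/\rho)^{1/r}$. For $1\le s\le n$, let $\Sigma_s$ be the set of $s$-sparse unit vectors of $\ell_p^n$.

In the unit sphere of each $s$-dimensional coordinate subspace, choose a maximal $\rho$-separated set for the metric $|x-y|_p^r$. Within that subspace, the open balls of radius $\rho/2$ about the chosen points are disjoint and lie in the ball of radius $1+\rho/2$ about $0$. A ball of radius $t$ has volume proportional to $t^{s/r}$, so there are at most $(1+2/\rho)^{s/r}$ chosen points. The union $\mathcal N_s$ of these sets therefore satisfies
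$$|\mathcal N_s|\le\binom ns(1+2/\rho)^{s/r}\le(Kn/s)^s.$$

Let $M_s=\max_{x\in\Sigma_s}|Sx|_r^r$. For each $x\in\Sigma_s$ there is $y\in\mathcal N_s$ such that $x-y$ is $s$-sparse and $|x-y|_p^r\le\rho$. Then $|Sx|_r^r$ and $|Sy|_r^r$ differ by at most $\rho M_s$. As $\rho\le1/2$, it follows that
$$M_s\le2\max_{y\in\mathcal N_s}|Sy|_r^r,\qquad\min_{x\in\Sigma_s}|Sx|_r^r\ge\min_{y\in\mathcal N_s}|Sy|_r^r-\rho M_s.\tag{6}$$

To get (4), apply Lemma 3(a) on $\mathcal N_n$ with $D=\lceil1+\log K\rceil n$. By (6), inequality (4) holds with $C_1=2C_0\lceil1+\log K\rceil^\theta$, except with probability at most $K^ne^{-D}\le e^{-n}$.

To get (5), fix $\delta\in(0,1/2]$ with $2\delta\log(eK/\delta)\le1/64$. Then $m\le\delta d/L\le d$. There is nothing to prove if $m=0$, so let $m\ge1$. The function $s\mapsto s\log(Kn/s)$ increases on $(0,n]$. Also $1/L<2$, and both $\log(n/d)$ and $\log L$ are at most $L$. Hence
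$$\log|\mathcal N_m|\le\frac{\delta d}L\Big(\log\frac K\delta+\log\frac nd+\log L\Big)\le2\delta d\log\frac{eK}\delta\le\frac d{64}.$$
Apply both parts of Lemma 3 on $\mathcal N_m$, with $D=d$. Except with probability at most $e^{d/64}(e^{-d}+2e^{-d/32})\le3e^{-d/64}$, every $y\in\mathcal N_m$ satisfies
$$d^\theta/32\le|Sy|_r^r\le C_0d^\theta.$$
Since $2\rho C_0=1/64$, inequality (5) follows from (6).

The probability $f$ that (4) or (5) fails is thus less than $4e^{-d/64}$. So $f\le\sqrt f<2e^{-d/128}$. $\blacksquare$

## 5. Proof of Theorem 2

Assume (4) and (5), and put $C_2=256C_0(2/\delta)^\theta$. We claim that
$$(d/L)^\theta|x|_p^r\le C_2\big(|x|_r^r+L^{-\theta}|Sx|_r^r\big)\qquad\text{for all }x.\tag{7}$$
If $m=0$, this holds because $d/L<1/\delta$ and $|x|_p\le|x|_r$.

Let $m\ge1$, so that $d/m\le2L/\delta$. Every $i\in I_{k+1}$ satisfies $|x_i|^r\le|x_{I_k}|_r^r/m$. Hence $|x_{I_{k+1}}|_p^r\le m^{-\theta}|x_{I_k}|_r^r$, and summing over $k$ gives
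$$\tau(x)\le m^{-\theta}|x|_r^r.\tag{8}$$
By (5), inequality (1) applies to $A=S$ with $\alpha^r=d^\theta/64$ and $\beta^r=2C_0d^\theta$. Together with (8), it yields
$$\tfrac1{64}d^\theta|x|_p^r\le|Sx|_r^r+4C_0(2L/\delta)^\theta|x|_r^r,$$
which implies (7).

Now take $c'=(2C_1)^{-1/r}$, so that
$$n^\theta|Wx|_r^r=|x|_r^r+\frac{|Sx|_r^r}{2C_1L^\theta}.$$
By Hölder's inequality, (4) and $L^\theta>1/2$, each term on the right is at most $n^\theta|x|_p^r$. By (7), their sum is at least $(2C_1C_2)^{-1}(d/L)^\theta|x|_p^r$. Dividing by $n^\theta$ and taking $r$-th roots proves the theorem with $c=(2C_1C_2)^{-1/r}$. $\blacksquare$

## 6. Two remarks

Neither remark is used in the proofs above.

**Finite sums suffice.** Theorem 2 holds with the same constants if the series defining $S$ is cut off at $j=2d$. Indeed, Lemma 3 uses the coefficients only through (3). Deleting terms preserves the first inequality of (3). It also preserves the second, because every pair $(i,j)$ counted in (2) at $t=2d$ has $j\le2d$.

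**The upper constant in Theorem 1 cannot be $3$ in general.** Take $p=1$, $r=1/7$, $n=3$ and $m=2$, so that $1/q=6$. On $\mathbb R^3$ define
$$\|x\|^r=\inf\sum_j|u_j|_1^r,$$
where the infimum runs over finite decompositions $x=\sum_ju_j$ into $2$-sparse vectors. This is an $r$-norm with $\|x\|\ge|x|_1$, and equality holds for $2$-sparse $x$. So $A=\mathrm{Id}$ satisfies $(\mathcal P_1)$ with $\alpha=\beta=1$. By (8) and Hölder's inequality, $B=2^{-6}\,\mathrm{Id}:\ell_1^3\to\ell_r^3$ satisfies $(\mathcal P_2)$ with $\kappa=1/2$.

Consider any such decomposition of $x=(1,1,1)$. If all $|u_j|_1<1$, then $\sum_j|u_j|_1^r\ge\sum_j|u_j|_1\ge3$. Otherwise, say $|u_1|_1\ge1$. Since $u_1$ has a zero coordinate, $\sum_{j\ge2}|u_j|_1^r\ge|x-u_1|_1^r\ge1$. In both cases the full sum is at least $2$. Hence $\|x\|\ge2^7$, and
$$\|Ux\|\ge(2/3)^6\,2^7>11>3|x|_1.$$

## References

[BDDW] R. Baraniuk, M. Davenport, R. DeVore, M. Wakin, *A simple proof of the restricted isometry property for random matrices*, Constr. Approx. 28 (2008), 253–263.

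[CRT] E. Candès, J. Romberg, T. Tao, *Stable signal recovery from incomplete and inaccurate measurements*, Comm. Pure Appl. Math. 59 (2006), 1207–1223.

[D] D. Donoho, *Compressed sensing*, IEEE Trans. Inform. Theory 52 (2006), 1289–1306.

[FG1] O. Friedland, O. Guédon, *Random embedding of $\ell_p^n$ into $\ell_r^N$*, Math. Ann. 350 (2011), 953–972.

[FG2] O. Friedland, O. Guédon, *Sparsity and non-Euclidean embeddings*, Israel J. Math. 197 (2013), 329–345. Statements and numbering refer to arXiv:1107.0992.

[H] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.

[JS1] W. B. Johnson, G. Schechtman, *Embedding $\ell_p^m$ into $\ell_1^n$*, Acta Math. 149 (1982), 71–85.

[JS2] W. B. Johnson, G. Schechtman, *Very tight embeddings of subspaces of $L_p$, $1\le p<2$, into $\ell_p^n$*, Geom. Funct. Anal. 13 (2003), 845–851.

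[KS] S. Kwapień, C. Schütt, *Some combinatorial and probabilistic inequalities and their application to Banach space theory*, Studia Math. 82 (1985), 91–106.

[LWZ] R. LePage, M. Woodroofe, J. Zinn, *Convergence to a stable distribution via order statistics*, Ann. Probab. 9 (1981), 624–632.

[MS] S. J. Montgomery-Smith, *The distribution of Rademacher sums*, Proc. Amer. Math. Soc. 109 (1990), 517–522.

[NZ] A. Naor, A. Zvavitch, *Isomorphic embedding of $\ell_p^n$, $1<p<2$, into $\ell_1^{(1+\varepsilon)n}$*, Israel J. Math. 122 (2001), 371–380.

[P] G. Pisier, *On the dimension of the $\ell_p^n$-subspaces of Banach spaces, for $1\le p<2$*, Trans. Amer. Math. Soc. 276 (1983), 201–211.
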